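\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Schur indices for finite unitary and special unitary groups}
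\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaeffer Fry and Vinroot found the field of values of each irreducible character of $SU_n(q)$. We determine the Brauer class over this field, and hence all local Schur indices and the Frobenius--Schur indicator, for every irreducible character of $SU_n(q)$, of $GU_n(q)$, and of each group between them. There is no restriction on $n$ or $q$.
\end{abstract}

\section{Introduction}

The rationality properties of an irreducible character $\chi$ of a finite group are governed by two invariants: the field $\Q(\chi)$, and a class $[\chi]$ in the Brauer group of this field, whose order is the Schur index. Turull \cite{Tu01} computed the fields and the Schur indices for $SL_n(q)$. Schaeffer Fry and Vinroot \cite[Theorem 6.1]{SFV19} computed the fields for $SU_n(q)$. They singled out the Schur indices as a much harder problem, noting that these were not known even for $GU_n(q)$. Here we solve that problem. We give both invariants, explicitly in terms of the usual parameters, for every irreducible character of every group between $SU_n(q)$ and $GU_n(q)$. The same proof applies between $SL_n(q)$ and $GL_n(q)$, and we carry both cases along.

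Let $p$ be the defining characteristic, and let $D$ be the rational quaternion algebra ramified at $p$ and $\infty$. For $GU_n(q)$ the answer is short. A character has Schur index $2$ exactly when it is real-valued and the $2$-cores of its partitions at the eigenvalues $\pm1$ have total size $2$ or $3$ modulo $4$. Its class is then that of $D\otimes\Q(\chi)$, and all other characters have Schur index $1$. For $SU_n(q)$ a second quaternion algebra enters, and it may ramify at many primes. In fact every quaternion division algebra over $\Q$ arises from some special unitary group.

Several partial results were known. Gow \cite{Go76} bounded the Schur indices of $GU_n(q)$ by $2$, whereas those of $GL_n(q)$ are all $1$ \cite{Ze81}. For $GU_n(q)$, Ohmori showed that the local indices at primes other than $p$ are $1$ when $p$ and $q$ are large \cite{Oh78}. He also treated the cuspidal unipotent characters \cite{Oh96} (see also \cite{Lu02,Ge03}), and a class of characters which contain a linear character of a Sylow $p$-subgroup exactly once \cite{Oh97}. Vinroot \cite{Vi10} found the Frobenius--Schur indicators of the regular and semisimple characters of $GU_n(q)$. The case of $SU_2(q)\cong SL_2(q)$ goes back to Janusz \cite{Ja74} and is revisited in \cite{CP26}. Recently Ketchum \cite{Ke26} used \cite{SFV19} to compute the field generated by the whole character table of $SU_n(q)$. We know of no earlier determination of all the Schur indices, or of all the indicators, for either family of unitary groups.

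As in \cite{SFV19}, we start from Kawanaka's multiplicity one theorem for generalized Gelfand--Graev representations (GGGRs). The idea of reading off a cyclic algebra from a semisimple element which normalizes a unipotent subgroup comes from the work of Gow and Ohmori, and the combination of multiplicity one with Clifford theory is Turull's. What we add is a formula for the Brauer class as a determinant on the generalized Whittaker space, and the evaluation of this determinant for all characters.

Section \ref{sec:Chars} reviews the characters of $GL_n^\epsilon(q)$ and the GGGRs, and defines the invariants which appear in the answer. Section \ref{sec:Initial} contains two general lemmas on Brauer classes. In Section \ref{sec:Unipotent} we study a torus normalizing the unipotent subgroups which support a GGGR, and in Section \ref{sec:Application} we compute its action on the Whittaker space. The main results are stated and proved in Section \ref{sec:Main}. Theorem \ref{thm:main} gives the Brauer classes, and Corollaries \ref{cor:local}--\ref{cor:all} give the local indices, the indicators, and the statements made above.

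\subsection*{Notation}

We keep most of the notation of \cite{SFV19}. Thus $q$ is a power of $p$, and $\wt G=GL_n^\epsilon(q)$ and $G=SL_n^\epsilon(q)$ are the linear groups if $\epsilon=1$ and the unitary groups if $\epsilon=-1$. We fix a group $H$ with $G\le H\le\wt G$. For odd $p$, the sign $\eta$ is defined by $p\equiv\eta\pmod4$. A subscript $2$ denotes the $2$-part of an integer or of a group element, and $\zeta_k\in\C$ is a primitive $k$th root of unity.

For a character $\chi$, we write $\sigma\chi$ for a Galois conjugate, $\chi^x$ for the character $g\mapsto\chi(xgx^{-1})$, and $\irr(X|\chi)$ for the set of constituents of the restriction to a subgroup $X$. If $\chi$ is irreducible, $\FS(\chi)$ is its Frobenius--Schur indicator, and $m_\ell(\chi)$ is its Schur index over $\Q_\ell$, where $\ell$ is a prime or $\infty$. We call $\chi$ \emph{symplectic} if $\FS(\chi)=-1$.

Brauer groups are written multiplicatively. For a number field $K$, the class of the quaternion algebra with parameters $a,b$ is $(a,b)_K$, and we put
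\[D_K(1)=1,\qquad D_K(-1)=[D\otimes_\Q K].\]
A partition $\nu$ has parts $\nu_1\ge\nu_2\ge\cdots$ and length $l(\nu)$, and $\trianglelefteq$ is the dominance order.

\section{Characters}\label{sec:Chars}

\subsection{The Characters of $GL_n^\epsilon(q)$}

Let $T_k=\{x\in\bar\F_q^\times\mid x^{(\epsilon q)^k}=x\}$, and let $\wh T$ be the direct limit of the character groups $\wh T_k$ under the transposes of the norm maps. This is a locally cyclic $p'$-group. The map $\theta\mapsto\theta^{\epsilon q}$ on $\wh T$ has fixed point group $\wh T_1$, and we let $\Theta$ be its set of orbits. We fix a generator $\delta$ of the cyclic group $T_1$, which has order $q-\epsilon$. For odd $q$, the element of order $2$ in $\wh T_1$ is denoted $\sgn$.

Let $\cF_n$ be the set of partition-valued functions $\lambda$ on $\wh T$ which are constant on each $\phi\in\Theta$ and satisfy $\sum_{\theta\in\wh T}|\lambda(\theta)|=n$. For $\gamma\in\cF_n$, each part $j$ of each $\gamma(\phi)$ gives a group $T_{j|\phi|}$ together with a character $\theta\in\phi$. The product of these groups is a maximal torus of $\wt G$. Let $R_\gamma$ be the resulting Deligne--Lusztig character, multiplied by $(-1)^{\sum_\phi l(\gamma(\phi))}$. By \cite{Gr55,LS77} (see also \cite{Ma95,TV07}), the irreducible characters of $\wt G$ are
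\begin{equation}\label{eq:param}
\wt\chi_\lambda=\pm\sum_{\gamma}\Bigl(\prod_{\phi\in\Theta}\frac{\chi^{\lambda(\phi)}(\gamma(\phi))}{z_{\gamma(\phi)}}\Bigr)R_\gamma\qquad(\lambda\in\cF_n).
\end{equation}
The sum is over those $\gamma$ with $|\gamma(\phi)|=|\lambda(\phi)|$ for all $\phi$. The $\chi^\nu$ and $z_\nu$ are the characters and centralizer orders of the symmetric groups, with $\chi^{(k)}$ trivial. This is the labelling of \cite{SFV19}, in which $\lambda(1)=(1^n)$ gives the trivial character.

We need two consequences of \eqref{eq:param}. First, the restriction of $\theta\in\wh T_k$ to $T_1$ equals $\prod_{i=0}^{k-1}\theta^{(\epsilon q)^i}$ in $\wh T$. So the central character of $\wt\chi_\lambda$, as an element of $\wh T_1$, is
\begin{equation}\label{eq:central}
\prod_{\theta\in\wh T}\theta^{|\lambda(\theta)|}.
\end{equation}
Second, \eqref{eq:param} is the expansion of a product of Schur functions in power sums. For a Levi subgroup $L=GL_{n'}^\epsilon(q)\times GL_{n''}^\epsilon(q)$, transitivity of Lusztig induction therefore gives
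\begin{equation}\label{eq:LR}
\bigl\langle\wt\chi_\lambda,R_L^{\wt G}(\wt\chi_{\lambda'}\times\wt\chi_{\lambda''})\bigr\rangle=\pm\prod_{\phi\in\Theta}c^{\lambda(\phi)}_{\lambda'(\phi),\lambda''(\phi)},
\end{equation}
a product of Littlewood--Richardson coefficients. The sign is $+$ when $\epsilon=1$, since $R_L^{\wt G}$ is then Harish-Chandra induction.

\subsection{Restriction to $H$ and Invariants of the Parameter}\label{sec:Invariants}

A Galois automorphism $\sigma$ and a character $\alpha\in\wh T_1$ act on $\cF_n$ by $(\sigma\lambda)(\sigma\theta)=\lambda(\theta)$ and $(\alpha\lambda)(\alpha\theta)=\lambda(\theta)$. We view $\alpha$ as a character of $\wt G$ through the determinant. Then \eqref{eq:param} and \cite[Lemma 2.1]{SFV19} give $\sigma\wt\chi_\lambda=\wt\chi_{\sigma\lambda}$ and $\alpha\wt\chi_\lambda=\wt\chi_{\alpha\lambda}$.

Fix $\lambda\in\cF_n$. Let $\wh T_H$ be the group of those $\alpha\in\wh T_1$ which are trivial on $H$, and put
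\[r=|\{\alpha\in\wh T_H\mid\alpha\lambda=\lambda\}|.\]
Since $\wt G/H$ is cyclic, $\res^{\wt G}_H(\wt\chi_\lambda)$ is a sum of $r$ distinct $\wt G$-conjugate irreducible characters. Their common stabilizer is $I=\{g\in\wt G\mid\det g\in\langle\delta^r\rangle\}$. They all have the same field of values and the same Brauer class.

Choose an integer $M$ prime to $p$ which is divisible by $q-\epsilon$, by $2(q-\epsilon)$ if $q$ is odd, and by the order of every $\theta$ with $\lambda(\theta)\ne\emptyset$. Let $\sigma_k$ be the automorphism $\zeta_M\mapsto\zeta_M^k$, and put
\[\Sigma_\lambda=\{k\in(\Z/M\Z)^\times\mid\sigma_k\lambda=\alpha\lambda\text{ for some }\alpha\in\wh T_H\}.\]
By Clifford theory, the fixed field $\F_\lambda\subseteq\Q(\zeta_M)$ of $\Sigma_\lambda$ is the field of values of $\res_H^{\wt G}(\wt\chi_\lambda)$. It is unramified at $p$, and $\epsilon q\in\Sigma_\lambda$.

Next, define a partition $\mu=\mu(\lambda)$ of $n$ and characters $\omega_i\in\wh T_1$ by
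\[\mu_i=\sum_{\theta\in\wh T}\lambda(\theta)_i,\qquad\omega_i=\prod_{\theta\in\wh T}\theta^{\lambda(\theta)_i}.\]
Let $\mu^+$ consist of the even parts of $\mu$ and $\mu^-$ of the odd parts. Set
\[n^\pm=|\mu^\pm|,\qquad N=\sum_{i,j}\min(\mu_i^+,\mu_j^-),\qquad\omega^+=\prod_{\mu_i\text{ even}}\omega_i.\]
For odd $q$ put $\omega_\lambda=\sgn^N\omega^+$. Finally, define the sign
\[\kappa_\lambda=\begin{cases}\omega_\lambda(-1)&\text{if $q$ is odd,}\\ \epsilon^N&\text{if $q$ is even.}\end{cases}\]

\begin{lemma}\label{lem:invariants}
With this notation, the following hold.
\begin{enumerate}
\item The integer $r$ divides $n^+$. It fails to divide $n^+/2$ if and only if $r_2=n_2>1$.
\item Suppose that $q$ is odd and $r$ divides $n^+/2$. For $k\in\Sigma_\lambda$, choose $\alpha\in\wh T_H$ with $\sigma_k\lambda=\alpha\lambda$, and put
\[\vartheta_\lambda(k)=\alpha(\delta)^{n^+/2}\,\omega_\lambda(\delta)^{(1-k)/2}.\]
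Then $\vartheta_\lambda$ is a well-defined homomorphism $\Sigma_\lambda\to\{\pm1\}$. It is unchanged if $\delta$ is replaced by $\delta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\lambda$ in $\wh T_H$ acts freely on $\wh T$ and preserves the function $\theta\mapsto\lambda(\theta)_i$. So $r$ divides each $\mu_i$, and hence $n^+$. If $r$ is odd, it divides $n^+/2$. If $r$ is even, then $n^+=n$, and $r$ divides $n/2$ unless $r_2=n_2$. This proves (1).

If $\sigma_k\lambda=\alpha\lambda$, then comparing the $i$th parts gives
\begin{equation}\label{eq:omega}
\omega_i^k=\alpha^{\mu_i}\omega_i.
\end{equation}
Hence $\omega_\lambda^{k-1}=\alpha^{n^+}$, and the character $\alpha^{n^+/2}\omega_\lambda^{(1-k)/2}$ is $1$ or $\sgn$. It depends only on $k$ modulo $M$, because $2(q-\epsilon)$ divides $M$ and two choices of $\alpha$ differ by an element of order dividing $r$. If also $\sigma_j\lambda=\beta\lambda$, then $\sigma_{kj}\lambda=\alpha\beta^k\lambda$. Therefore $\vartheta_\lambda(kj)=\vartheta_\lambda(k)\vartheta_\lambda(j)^k=\vartheta_\lambda(k)\vartheta_\lambda(j)$.
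\end{proof}

In the situation of (2), we let $c_\lambda\in\F_\lambda^\times$ be an element such that $\F_\lambda(\sqrt{c_\lambda})$ is the fixed field of $\ker\vartheta_\lambda$. It is unique up to squares.

\subsection{Generalized Gelfand--Graev Characters}\label{sec:GGGR}

We write out Kawanaka's construction \cite{Ka85} (see also \cite[Section 5]{Ta16}) for an arbitrary partition $\mu$ of $n$. Index a basis of $\mathbf V=\bar\F_q^{\,n}$ as $v_{i,j}$, where $1\le i\le l(\mu)$ and $j\in\{\mu_i-1,\mu_i-3,\dots,1-\mu_i\}$. Let $J$ be the permutation matrix $v_{i,j}\mapsto v_{i,-j}$. We realize $\wt G$ as $GL(\mathbf V)^F$, where $F(g)=g^{(q)}$ if $\epsilon=1$, and $F(g)=J\,{}^t(g^{(q)})^{-1}J$ if $\epsilon=-1$. Here $g^{(q)}$ is obtained by raising all entries to the $q$th power. On $\g=\mathrm{End}(\mathbf V)$, the corresponding maps are $X\mapsto X^{(q)}$ and $X\mapsto-J\,{}^tX^{(q)}J$.

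Choose $\iota\ne0$ with $\iota^q=\epsilon\iota$, and define
\[h(x)v_{i,j}=x^jv_{i,j}\quad(x\in\bar\F_q^\times),\qquad fv_{i,j}=\iota v_{i,j-2},\]
where a vector with index out of range is zero. Then $F(h(x))=h(x^q)$ and $\det h(x)=1$. The weight spaces $\g_j$ of $h$ on $\g$ are $F$-stable, and $f\in\g_{-2}^F$ is nilpotent of Jordan type $\mu$. For $k\ge1$ let $U_k=(1+\bigoplus_{j\ge k}\g_j)^F$, a $p$-subgroup of $G$. We have $U_k/U_{k+1}\cong\g_k^F$ and $\dim\g_1=2N$, with $N$ defined from $\mu$ as above.

Fix a nontrivial additive character $\psi$ of $\F_q$. Then
\[\varphi(u)=\psi\bigl(\tr(f(u-1))\bigr)\]
is a $U_1$-invariant linear character of $U_2$, trivial on $U_3$. The centralizer of $f$ lies in $\bigoplus_{j\le0}\g_j$, so the form $\tr(f[X,Y])$ on $\g_1$ is nondegenerate. Hence $\varphi$ is fully ramified in $U_1$. That is, a unique $\xi\in\irr(U_1)$ lies over $\varphi$, and $\xi$ equals $q^N\varphi$ on $U_2$ and vanishes elsewhere. In particular, $\Q(\xi)=\Q(\zeta_p)$ unless $\mu=(1^n)$. The GGGR of type $\mu$ has character
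\[\Gamma_\mu=\ind_{U_1}^{\wt G}(\xi)=q^{-N}\ind_{U_2}^{\wt G}(\varphi).\]

For a partition $\rho$ of $n$, let $T_\rho=\prod_iT_{\rho_i}$, and let $Q_\rho$ be the Green function of this torus, extended by zero. Define $X_\rho^\nu$ by the expansion $p_\rho=\sum_\nu X^\nu_\rho P_\nu(x;\epsilon q)$ of a power sum in Hall--Littlewood functions \cite[III.7]{Ma95}. Kawanaka's formula \cite[(3.2.14)]{Ka85}, which holds for every $q$ and both signs $\epsilon$ (see also \cite[Theorem 2.2]{Cl12}), is
\begin{equation}\label{eq:Kawanaka}
\Gamma_\nu=\pm\sum_\rho\frac{(-1)^{l(\rho)}|T_\rho|}{z_\rho}X_\rho^\nu\,Q_\rho.
\end{equation}
The next statement is also Kawanaka's. We recall its derivation in order to fix the labelling.

\begin{proposition}\label{prop:Kawanaka}
The multiplicity $\langle\Gamma_\nu,\wt\chi_\lambda\rangle$ is $0$ unless $\nu\trianglelefteq\mu(\lambda)$, and is $1$ if $\nu=\mu(\lambda)$.
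\end{proposition}

\begin{proof}
By \eqref{eq:Kawanaka} and the orthogonality of Green functions, $\langle\Gamma_\nu,R_\gamma\rangle=\pm X_\rho^\nu$, where $T_\rho$ is the torus of $\gamma$ and the sign is independent of $\gamma$. By \eqref{eq:param}, the multiplicity is therefore, up to sign, the coefficient of $P_\nu(x;\epsilon q)$ in
\[\prod_{\phi\in\Theta}s_{\lambda(\phi)}(x_1^{|\phi|},x_2^{|\phi|},\dots).\]
This product is the monomial symmetric function of type $\mu(\lambda)$ plus terms lower in the dominance order. The $P_\nu$ are unitriangular in the monomial basis, and the claim follows.
\end{proof}

\section{Initial Results on Brauer Classes}\label{sec:Initial}

In this section $\X\colon Y\to GL(V)$ is an irreducible complex representation of any finite group, with character $\chi$, and $K=\Q(\chi)$. The $\Q$-span $A$ of $\X(Y)$ is a central simple $K$-algebra with $\C\otimes_KA=\mathrm{End}(V)$, and $[\chi]$ is its class. If $e\in A$ is a nonzero idempotent, then $eAe$ has the same class, and its degree is the rank of $e$.

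For a cyclic extension $E/K$ with Galois group $\langle\tau\rangle$, we write $(E/K,\tau,a)$ for the class of the cyclic algebra with parameter $a\in K^\times$. It is multiplicative in $a$ and trivial on norms. For odd $p$, we will use the identities
\begin{equation}\label{eq:cyclic}
(K(\zeta_p)/K,\tau,\pm1)=D_K(\pm1),\qquad(K(\zeta_p)/K,\tau,c^{(p-1)/2})=(\eta p,c)_K,
\end{equation}
the second under the assumption $[K(\zeta_p):K]=p-1$. For the first, note that $(\Q(\zeta_p)/\Q,\tau,-1)$ is nontrivial at $\infty$ and trivial at each prime other than $p$, so it is the class of $D$. Both identities now follow from the rules for base change and inflation of cyclic algebras \cite[Section 30]{Re75}.

\begin{lemma}\label{lem:rational}
Let $P\le Y$, and let $\xi\in\irr(P)$ be rational-valued and occur exactly once in $\res_P^Y(\chi)$. Then $[\chi]$ is the image of $[\xi]$ in the Brauer group of $K$.
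\end{lemma}

\begin{proof}
Let $e\in\Q\X(P)$ be the projection onto the $\xi$-component of $V$. Then $K\X(P)e\subseteq eAe$, and both algebras have dimension $\xi(1)^2$ over $K$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $p$ be odd and let $P\le Y$ be a $p$-subgroup. Suppose that $\xi\in\irr(P)$ satisfies $\Q(\xi)=\Q(\zeta_p)$ and occurs exactly once in $\res^Y_P(\chi)$, on the subspace $W$ of $V$. Let $E=K(\zeta_p)$, and let $\tau$ be a generator of $\gal(E/K)$, of order $k$. Suppose that $t\in A^\times$ and $\pi\in\mathrm{Aut}(P)$ satisfy
\[t\X(u)t^{-1}=\X(\pi(u))\quad(u\in P),\qquad\xi\circ\pi=\tau\xi.\]
Then $t^k$ stabilizes $W$, the determinant $a=\det(t^k|_W)$ lies in $K^\times$, and $[\chi]=(E/K,\tau,a)$.
\end{lemma}

\begin{proof}
Put $d=\xi(1)$. The characters $\tau^i\xi$, for $i\in\Z/k\Z$, are distinct, and each occurs once in $V$. Let $e_i$ be the corresponding projections. Then $e=\sum e_i$ lies in $K\X(P)$ and has rank $kd$. By Roquette's theorem \cite[Corollary 10.14]{Is76}, $\xi$ has Schur index $1$. So for a suitable basis of $W$, restriction to $W$ identifies $B=K\X(P)e$ with $M_d(E)$. The scalar $x\in E$ corresponds to $\sum_i\tau^i(x)e_i$.

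The hypothesis gives $te_{i+1}t^{-1}=e_i$. Thus $t$ commutes with $e$, normalizes $B$, and induces $\tau$ on its center $E$. Let $\tau$ act on $B$ entrywise. By the Skolem--Noether theorem, there is $w\in B^\times$ with $tbt^{-1}=w\tau(b)w^{-1}$ for all $b\in B$. Then $j=w^{-1}te$ is a unit of $eAe$ satisfying $jb=\tau(b)j$.

Let $C$ be the centralizer of $M_d(K)\subseteq B$ in $eAe$. It is central simple of degree $k$ and class $[\chi]$, and it contains $E$ and $j$. The element $j^k$ commutes with the maximal subfield $E$ and with $j$, so $j^k=a_0\in K^\times$. Hence $[\chi]=(E/K,\tau,a_0)$. Now
\[t^ke=(wj)^k=w\,\tau(w)\cdots\tau^{k-1}(w)\,a_0\in B,\]
and taking determinants on $W$ gives $a=N_{E/K}(\det w)\,a_0^d$. Since $d$ is a power of $p$ and $k$ divides $p-1$, we have $d\equiv1\pmod k$. So $a/a_0$ is a norm from $E$.
\end{proof}

\section{Unipotent Subgroups}\label{sec:Unipotent}

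We return to the notation of Section \ref{sec:GGGR}. Write $\mathbf V=\mathbf V^+\oplus\mathbf V^-$, where $\mathbf V^+$ is spanned by the $v_{i,j}$ with $\mu_i$ even and $\mathbf V^-$ by the others. Let $z(x)$ act as the scalar $x$ on $\mathbf V^+$ and as the identity on $\mathbf V^-$. The weights of $h$ are odd on $\mathbf V^+$ and even on $\mathbf V^-$, so
\[h(-1)=z(-1),\qquad F(z(x))=z(x^{\epsilon q}),\qquad\det z(x)=x^{n^+}.\]
Moreover, $z(x)$ commutes with $h$, acts trivially on $\g_2$, and has eigenvalues $x^{\pm1}$ on $\g_1$. In particular, $z(T_1)$ is a subgroup of $\wt G$ which normalizes $U_1$ and $U_2$ and fixes $\varphi$.

For odd $p$, fix a primitive root $b$ modulo $p$, and let $\tau$ be the automorphism $\zeta_p\mapsto\zeta_p^b$. Choose square roots of $b$ and $\delta$ in $\bar\F_q$, and define
\[t=\begin{cases}h(\sqrt b)&\text{if $q$ is a square,}\\ h(\sqrt b)\,z(\sqrt\delta)&\text{otherwise.}\end{cases}\]

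\begin{lemma}\label{lem:t}
Let $p$ be odd. Then $t\in\wt G$ normalizes $U_1$, and $\xi^t=\tau\xi$. Further:
\begin{enumerate}
\item If $q$ is a square, then $\det t=1$ and $t^{p-1}=z(-1)$.
\item If $q$ is not a square, then $\det t=\delta^{n^+/2}$ and $t^{p-1}=z(-\delta^{(p-1)/2})$.
\item The element $h(b)$ lies in $G$, and $\xi^{h(b)}=\tau^2\xi$ and $h(b)^{(p-1)/2}=z(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ is a square, then $\sqrt b\in\F_q$ and $F(t)=t$. Otherwise $(\sqrt b)^q=-\sqrt b$. Also $(\sqrt\delta)^{\epsilon q}=-\sqrt\delta$, because $\delta^{(q-\epsilon)/2}=-1$. So in this case $F(t)=t\,h(-1)z(-1)=t$ as well. Conjugation by $t$ multiplies $\g_2$ by $b$, which gives $\varphi^t=\varphi^b$ and $\xi^t=\tau\xi$. Likewise $h(b)$ multiplies $\g_2$ by $b^2$. The remaining formulas follow from $b^{(p-1)/2}=-1$.
\end{proof}

In characteristic $2$ the character $\xi$ is rational-valued, and it carries a Brauer class of its own.

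\begin{lemma}\label{lem:even}
If $p=2$, then $[\xi]=D_\Q(\epsilon^N)$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon=1$. The subgroup $1+(\g_1\cap\mathrm{Hom}(\mathbf V^+,\mathbf V^-))^F$ of $U_1$ has order $q^N$ and meets $U_2$ trivially. So $\xi$ restricts to its regular character. Thus $\xi$ occurs once in a permutation character, and $[\xi]=1$.

Suppose that $\epsilon=-1$. As $U_1$ is a $2$-group, $[\xi]$ is trivial at all odd primes. The local invariants sum to zero, so $[\xi]=D_\Q(\FS(\xi))$. For $u\in U_1$ we have $u^2\in U_2$. The value $\varphi(u^2)$ depends only on $uU_2$, since $\varphi$ is $U_1$-invariant and $\varphi^2=1$. Hence
\[q^N\FS(\xi)=\sum_{uU_2\in U_1/U_2}\varphi(u^2).\]
The group $T_1$ acts through $z$ on $U_1/U_2$. It preserves the summands and permutes the nontrivial cosets freely. Therefore $q^N\FS(\xi)\equiv1\pmod{q+1}$, which forces $\FS(\xi)=(-1)^N$.
\end{proof}

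\section{Application to Whittaker Spaces}\label{sec:Application}

From now on $\lambda\in\cF_n$ is fixed and $\mu=\mu(\lambda)$. Let $\wt V$ be a module affording $\wt\chi_\lambda$, and let
\[W=\{v\in\wt V\mid uv=\varphi(u)v\text{ for all }u\in U_2\}\]
be its generalized Whittaker space. By Proposition \ref{prop:Kawanaka}, $W$ is an irreducible $U_1$-module affording $\xi$, so $\dim W=q^N$. It is stable under $z(T_1)$, and our aim is to compute this action.

Define $\lambda^\pm\in\cF_{n^\pm}$ by letting $\lambda^+(\theta)$ consist of the $\lambda(\theta)_i$ with $\mu_i$ even, and $\lambda^-(\theta)$ of those with $\mu_i$ odd. Then $\mu(\lambda^\pm)=\mu^\pm$. By \eqref{eq:central}, the central character of $\wt\chi_{\lambda^+}$ is $\omega^+$. We recall that $c^\nu_{\nu',\nu''}\ne0$ implies $\nu\trianglerighteq\nu'\cup\nu''$, and that $c^{\nu'\cup\nu''}_{\nu',\nu''}=1$. Here $\nu'\cup\nu''$ has as its parts all the parts of $\nu'$ and of $\nu''$.

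\begin{lemma}\label{lem:unique}
Let $\lambda'\in\cF_{n^+}$ and $\lambda''\in\cF_{n^-}$. Suppose that $\mu(\lambda')\trianglerighteq\mu^+$, that $\mu(\lambda'')\trianglerighteq\mu^-$, and that $c^{\lambda(\theta)}_{\lambda'(\theta),\lambda''(\theta)}\ne0$ for all $\theta$. Then $\lambda'=\lambda^+$ and $\lambda''=\lambda^-$.
\end{lemma}

\begin{proof}
Write $S_k(\nu)=\nu_1+\dots+\nu_k$. Let $k\le l(\mu)$, and suppose that $i$ of the first $k$ parts of $\mu$ are even and $j$ are odd. Since $\lambda(\theta)\trianglerighteq\lambda'(\theta)\cup\lambda''(\theta)$, we have
\begin{equation}\label{eq:partial}
S_k(\lambda(\theta))\ge S_i(\lambda'(\theta))+S_j(\lambda''(\theta)).
\end{equation}
Summing over $\theta$ gives
\[S_k(\mu)\ge S_i(\mu(\lambda'))+S_j(\mu(\lambda''))\ge S_i(\mu^+)+S_j(\mu^-)=S_k(\mu).\]
So \eqref{eq:partial} is an equality for all $k$ and $\theta$. Subtracting the equality for $k-1$ from that for $k$, we see that $\lambda(\theta)_k$ is $\lambda'(\theta)_i$ if $\mu_k$ is even, and is $\lambda''(\theta)_j$ if $\mu_k$ is odd. There are no further parts, since $|\lambda'(\theta)|+|\lambda''(\theta)|=|\lambda(\theta)|$.
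\end{proof}

The first step of the next proof is a familiar reduction to a centralizer. Compare the character formula for Kawanaka characters in \cite[Section 7.5]{BDT20}.

\begin{proposition}\label{prop:W}
Let $q$ be odd. Then $\det(z(x)|_W)=\omega_\lambda(x)^{q^N}$ for all $x\in T_1$.
\end{proposition}

\begin{proof}
Let $1\ne x\in T_1$ and $s=z(x)$. The centralizer of $s$ in $GL(\mathbf V)$ is the Levi subgroup $GL(\mathbf V^+)\times GL(\mathbf V^-)$. Let $L$ be its group of $F$-fixed points, and put $C=U_2\cap L$. By the Schur--Zassenhaus theorem, the $p'$-part of each element of $sU_2$ is $U_2$-conjugate to $s$. So $sU_2$ is the disjoint union of the $[U_2:C]$ conjugates of $sC$ under $U_2$. As $s$ fixes $\varphi$, the function $su\mapsto\varphi(u)$ is invariant under this conjugation. Hence
\[\tr(s|_W)=\frac1{|U_2|}\sum_{u\in U_2}\wt\chi_\lambda(su)\overline{\varphi(u)}=\frac1{|C|}\sum_{u\in C}\wt\chi_\lambda(su)\overline{\varphi(u)}.\]

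Since $L$ is the full centralizer of $s$, the character formula for Lusztig restriction \cite[Proposition 12.2]{DM91} gives $\wt\chi_\lambda(su)={}^*\!R_L^{\wt G}(\wt\chi_\lambda)(su)$ for $u\in C$. Further, $h$ and $f$ restrict on $\mathbf V^\pm$ to the corresponding data for $\mu^\pm$, and for these partitions $\g_1=0$. So the character of $L$ induced from $\varphi|_C$ is $\Gamma_{\mu^+}\times\Gamma_{\mu^-}$. Let $\zeta_{\lambda'}$ denote the central character of $\wt\chi_{\lambda'}$. Expanding ${}^*\!R_L^{\wt G}(\wt\chi_\lambda)$ into irreducible characters, we obtain
\[\tr(s|_W)=\sum_{\lambda',\lambda''}\bigl\langle\wt\chi_\lambda,R_L^{\wt G}(\wt\chi_{\lambda'}\times\wt\chi_{\lambda''})\bigr\rangle\,\langle\Gamma_{\mu^+},\wt\chi_{\lambda'}\rangle\,\langle\Gamma_{\mu^-},\wt\chi_{\lambda''}\rangle\,\zeta_{\lambda'}(x).\]
By \eqref{eq:LR}, Proposition \ref{prop:Kawanaka} and Lemma \ref{lem:unique}, only $(\lambda',\lambda'')=(\lambda^+,\lambda^-)$ contributes. Thus $\tr(s|_W)=\varsigma\,\omega^+(x)$, where the sign $\varsigma$ is independent of $x$ and equals $1$ if $\epsilon=1$.

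It follows that the character of $T_1$ on $W$ is
\[\omega^+\cdot(\varsigma\cdot1+a\cdot\mathrm{reg}),\qquad a=\frac{q^N-\varsigma}{q-\epsilon},\]
where $\mathrm{reg}$ is the regular character. The multiplicity of $\omega^+$ is $\varsigma+a$, so $a$ is an integer. For $\epsilon=-1$ this forces $\varsigma=(-1)^N$. In both cases, then, $a=(q^N-\epsilon^N)/(q-\epsilon)$, which is congruent to $N$ modulo $2$. The determinant of $\mathrm{reg}$ is $\sgn$, so the determinant on $W$ is $(\omega^+)^{q^N}\sgn^N=\omega_\lambda^{q^N}$.
\end{proof}

\section{Main Results}\label{sec:Main}

We state the results first and then give the proofs. The invariants $r$, $\F_\lambda$, $\mu$, $n^+$, $\omega_\lambda$, $\kappa_\lambda$, $\vartheta_\lambda$ and $c_\lambda$ are those of Section \ref{sec:Invariants}. For $H=G$, the description of $K$ below is \cite[Theorem 6.1]{SFV19}. For $H=SL_n(q)$, the fields and Schur indices are Turull's \cite{Tu01}.

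\begin{theorem}\label{thm:main}
Let $SL^\epsilon_n(q)\le H\le GL^\epsilon_n(q)$, with $\epsilon\in\{\pm1\}$. Let $\lambda\in\cF_n$ and $\chi\in\irr(H|\wt\chi_\lambda)$, and put $K=\Q(\chi)$.
\begin{enumerate}
\item If $q$ is even or a square, then $K=\F_\lambda$ and $[\chi]=D_K(\kappa_\lambda)$.
\item If $q$ is an odd nonsquare and $r_2=n_2>1$, then $K=\F_\lambda(\sqrt{\eta p})$ and $[\chi]=D_K(\kappa_\lambda)$.
\item In all other cases, $K=\F_\lambda$ and $[\chi]=D_K(\kappa_\lambda)\cdot(\eta p,c_\lambda)_K$.
\end{enumerate}
\end{theorem}

Since the character degrees are known, this determines the Wedderburn decomposition of $\Q H$. It does the same for the quotients of $H$, such as $PSU_n(q)$ and $PGU_n(q)$.

To give the local indices, let $d_\ell$ be the degree over $\Q_\ell$ of a completion of $K$ above $\ell$. In case (3), define $k_\ell\in(\Z/M\Z)^\times$ as follows. Put $k_\infty=\eta$ and $k_p=p$. For a prime $\ell\ne p$, let $k_\ell$ be congruent to $\eta p$ modulo the $\ell$-part of $M$, and to $1$ modulo the $\ell'$-part.

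\begin{corollary}\label{cor:local}
The Schur index of $\chi$ is at most $2$. In cases (1) and (2), $m_\ell(\chi)=2$ if and only if $\ell\in\{p,\infty\}$ and $\kappa_\lambda^{d_\ell}=-1$. In case (3), we have $k_\ell^{d_\ell}\in\Sigma_\lambda$, and $m_\ell(\chi)=2$ if and only if
\[\vartheta_\lambda\bigl(k_\ell^{d_\ell}\bigr)=\begin{cases}-\kappa_\lambda^{d_\ell}&\text{for }\ell\in\{p,\infty\},\\-1&\text{for all other }\ell.\end{cases}\]
\end{corollary}

\begin{corollary}\label{cor:FS}
The character $\chi$ is real-valued if and only if $\sigma_{-1}\lambda=\alpha\lambda$ for some $\alpha\in\wh T_H$ and we are not in case (2) with $q\equiv3\pmod4$. When it is real-valued,
\[\FS(\chi)=\begin{cases}\kappa_\lambda&\text{if }q\not\equiv3\pmod4,\\ \omega_\lambda(-\delta)\,\alpha(\delta)^{n^+/2}&\text{if }q\equiv3\pmod4.\end{cases}\]
\end{corollary}

For unitary groups, the indicator usually determines the whole Brauer class.

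\begin{corollary}\label{cor:unitary}
Let $\epsilon=-1$.
\begin{enumerate}
\item[(a)] We have $[\chi]=D_K(-1)$ if $\chi$ is symplectic and $[\chi]=1$ if it is not, except possibly when $q$ is an odd nonsquare, all parts of $\mu$ are even, and $r_2<n_2\le[\wt G:H]_2$. There are no exceptions for $H=GU_n(q)$.
\item[(b)] Suppose that $\wt\chi_\lambda\in\irr(GU_n(q))$ is real-valued. Let $a$ be the sum of the sizes of the $2$-cores of $\lambda(1)$ and $\lambda(\sgn)$, omitting the second if $q$ is even. Then $\FS(\wt\chi_\lambda)=(-1)^{\lfloor a/2\rfloor}$.
\end{enumerate}
\end{corollary}

The exception in (a) cannot be removed.

\begin{corollary}\label{cor:all}
Every quaternion division algebra over $\Q$ represents $[\chi]$ for a rational-valued irreducible character $\chi$ of some group $SU_n(p)$.
\end{corollary}

We now turn to the proofs. If $\mu=(1^n)$, then $\chi$ is linear, $n^+=N=0$, $r=1$ and $\omega^+=1$, and Theorem \ref{thm:main} is clear. So assume that $\mu\ne(1^n)$. Since $U_1\le H$ and $\xi$ occurs once in $\wt\chi_\lambda$, exactly one member of $\irr(H|\wt\chi_\lambda)$ lies over $\xi$. We may take this to be $\chi$. Let $V\subseteq\wt V$ be the $H$-submodule affording $\chi$, so that $W\subseteq V$. The stabilizer $I$ acts on $V$ by a representation $\X$, whose character $\wh\chi$ extends $\chi$. Let $A$ be the $\Q$-span of $\X(H)$.

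The fields are found by the argument of \cite{SFV19}, which the element $t$ makes short.

\begin{proposition}\label{prop:field}
The field $K$ is as stated in Theorem \ref{thm:main}. If $p$ is odd, then $t\in I$ except in case (2).
\end{proposition}

\begin{proof}
We have $\F_\lambda\subseteq K$, since $\res^{\wt G}_H(\wt\chi_\lambda)$ is a sum of $\wt G$-conjugates of $\chi$. For $\sigma\in\gal(\bar\Q/\F_\lambda)$, the character $\sigma\chi$ is the unique member of $\irr(H|\wt\chi_\lambda)$ over $\sigma\xi$. If $p=2$, this gives $\sigma\chi=\chi$.

Let $p$ be odd, and let $\sigma$ act on $\Q(\zeta_p)$ as $\tau^i$. Every $i$ occurs, since $\F_\lambda$ is unramified at $p$. By Lemma \ref{lem:t} we have $\sigma\xi=\xi^{t^i}$, and so $\sigma\chi=\chi^{t^i}$. Lemmas \ref{lem:invariants}(1) and \ref{lem:t} show that $t^2\in I$ always, and that $t\notin I$ precisely in case (2). Thus in cases (1) and (3) every $\sigma$ fixes $\chi$. In case (2), $\sigma$ fixes $\chi$ exactly when $i$ is even, that is, when $\sigma$ fixes $\sqrt{\eta p}$.
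\end{proof}

In case (3), the element $t$ need not lie in $H$. It has to be rescaled to bring it into $A$, and this is the source of $c_\lambda$.

\begin{proposition}\label{prop:rescale}
In case (3), there is $y\in\C^\times$ such that $y^{-1}\X(t)\in A^\times$ and we may take $c_\lambda=y^2/\omega_\lambda(\delta)$.
\end{proposition}

\begin{proof}
Since $\X(H)$ spans $\mathrm{End}(V)$, there is $g\in H$ with $y=\wh\chi(tg)\ne0$. Conjugation by $\X(t)$ is a $K$-automorphism of $A$. By the Skolem--Noether theorem and Schur's lemma, $\X(t)=y_0t_0$ with $y_0\in\C^\times$ and $t_0\in A^\times$. Then $y=y_0\tr(t_0\X(g))\in y_0K^\times$, so $y^{-1}\X(t)\in A^\times$.

Let $\sigma\in\gal(\bar\Q/K)$ restrict to $\sigma_k$ on $\Q(\zeta_M)$, and choose $\alpha\in\wh T_H$ with $\sigma_k\lambda=\alpha\lambda$. Both $\sigma\wh\chi$ and $\alpha\wh\chi$ are constituents of $\res_I^{\wt G}(\alpha\wt\chi_\lambda)$, and both extend $\chi$. They are equal, since the restriction to $H$ is multiplicity-free. Evaluating at $tg$ gives $\sigma(y)=\alpha(\delta)^{n^+/2}y$.

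Let $\zeta$ be a square root of $\omega_\lambda(\delta)$. It is an $M$th root of unity, so
\[\sigma(y/\zeta)=\alpha(\delta)^{n^+/2}\zeta^{1-k}\,y/\zeta=\vartheta_\lambda(k)\,y/\zeta.\]
Therefore $(y/\zeta)^2\in K$, and $K(y/\zeta)$ is the fixed field of $\ker\vartheta_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:field}, only $[\chi]$ remains to be found. For $p=2$, it is given by Lemmas \ref{lem:rational} and \ref{lem:even}. For odd $p$, we apply Lemma \ref{lem:det} with $Y=H$ and $P=U_1$, using Lemma \ref{lem:t}. Put $E=K(\zeta_p)$. Note that $\det(z(-1)|_W)=\kappa_\lambda$ by Proposition \ref{prop:W}.

In case (1), $\gal(E/K)=\langle\tau\rangle$ has order $p-1$, and $t\in G$ satisfies $t^{p-1}=z(-1)$. So $[\chi]=(E/K,\tau,\kappa_\lambda)=D_K(\kappa_\lambda)$ by \eqref{eq:cyclic}.

In case (2), $\gal(E/K)=\langle\tau^2\rangle$ has order $(p-1)/2$. We use $h(b)\in G$ in place of $t$. Since $h(b)^{(p-1)/2}=z(-1)$, we again get $[\chi]=D_K(\kappa_\lambda)$.

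In case (3), $\gal(E/K)=\langle\tau\rangle$ has order $p-1$, and we use $t_1=y^{-1}\X(t)$ from Proposition \ref{prop:rescale}. By Lemma \ref{lem:t}(2) and Proposition \ref{prop:W},
\[\det(t_1^{p-1}|_W)=\Bigl(y^{1-p}\,\omega_\lambda(-\delta^{(p-1)/2})\Bigr)^{q^N}=\Bigl(\kappa_\lambda\,c_\lambda^{-(p-1)/2}\Bigr)^{q^N}.\]
As $q^N$ is odd, \eqref{eq:cyclic} gives $[\chi]=D_K(\kappa_\lambda)\cdot(\eta p,c_\lambda)_K$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:local} and \ref{cor:FS}]
The class $[\chi]$ has order at most $2$, and over a number field the order of a class equals its index. Let $v$ be a place of $K$ above $\ell$, and write local invariants as signs. The invariant of $D_K(\kappa_\lambda)$ at $v$ is $\kappa_\lambda^{d_\ell}$ if $\ell\in\{p,\infty\}$, and is $1$ otherwise.

For the second factor in case (3), we use local class field theory \cite[Chapters XI and XIV]{Se79}. The invariant of $(\eta p,c_\lambda)_K$ at $v$ is the sign by which the norm residue symbol of $\eta p\in K_v^\times$ acts on $\sqrt{c_\lambda}\in\Q(\zeta_M)$. On $\Q(\zeta_M)$, this symbol agrees with that of $N_{K_v/\Q_\ell}(\eta p)=(\eta p)^{d_\ell}\in\Q_\ell^\times$. By the explicit reciprocity law for cyclotomic fields, the symbol of $\eta p\in\Q_\ell^\times$ is $\sigma_{k_\ell}^{\pm1}$. Hence $k_\ell^{d_\ell}\in\Sigma_\lambda$, and the invariant is $\vartheta_\lambda(k_\ell^{d_\ell})$. This proves Corollary \ref{cor:local}.

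The criterion for $\chi$ to be real-valued follows from the description of $K$. In that case $\FS(\chi)$ is the invariant at a real place. This is $\kappa_\lambda$ in cases (1) and (2), and $\kappa_\lambda\vartheta_\lambda(\eta)$ in case (3). Since $\vartheta_\lambda(-1)=\alpha(\delta)^{n^+/2}\omega_\lambda(\delta)$, Corollary \ref{cor:FS} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unitary}]
(a) Suppose that we are in case (3) and outside the stated exception. We claim that $c_\lambda$ may be taken to be a root of unity of order dividing $(q+1)_2=(p+1)_2$. Let $\sigma_k\lambda=\alpha\lambda$ with $\alpha\in\wh T_H$. If some $\mu_i$ is odd, let $\zeta$ be the $2$-power root of unity with $\zeta^{\mu_i}=\omega_i(\delta_2)$. Then $\alpha(\delta_2)=\zeta^{k-1}$ by \eqref{eq:omega}. Otherwise $n^+=n$ and $n_2>[\wt G:H]_2$, so that $\alpha(\delta_2)^{n^+/2}=1$, and we put $\zeta=1$. In both situations,
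\[\vartheta_\lambda(k)=c^{(k-1)/2},\qquad\text{where }c=\zeta^{n^+}\omega_\lambda(\delta_2)^{-1}.\]
So we may take $c_\lambda=c$, as claimed.

If $K$ is real, then $c=\pm1$, and $(\eta p,-1)_\Q=D_\Q(\eta)$. So in all three cases $[\chi]=D_K(\pm1)$, and the sign is $\FS(\chi)$.

Suppose that $K$ is not real. Then $d_p$ is even. In case (2) this is because $K$ contains $\sqrt{\eta p}$. In the other cases $-q\in\Sigma_\lambda$, so complex conjugation on $K$ equals $\sigma_q$, which lies in the decomposition group at $p$. Hence $D_K(\pm1)=1$. In case (3), the residue fields above $p$ contain $\F_{p^2}$, in which $c$ is a square, so $(\eta p,c)_K$ splits above $p$. It splits at the other finite places because $K(\sqrt{\eta p})/K$ is unramified there and $c$ is a unit. As $K$ has no real places, $[\chi]=1$.

(b) For a partition $\nu$, put $e(\nu)=\sum_{i<j}(\nu_i+1)\nu_j$. Modulo $2$, this counts the pairs formed by an even part and a smaller odd part. Hence $N\equiv e(\mu)\pmod2$.

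The parity of $e(\nu)$ is unchanged when a domino is removed. This is clear for a horizontal domino. For a vertical domino in rows $i$ and $i+1$, these rows are equal both before and after. So the term $(\nu_i+1)\nu_{i+1}$ is even, and the other terms involving these rows come in equal pairs. If $\nu$ is a $2$-core, it is self-conjugate, so $\sum_{i<j}\nu_j=\sum_i\binom{\nu_i}2$ and $e(\nu)=\binom{|\nu|}2$. Thus in general $e(\nu)\equiv\binom{a_\nu}2\pmod 2$, where $a_\nu$ is the size of the $2$-core of $\nu$.

Let $\nu=\lambda(1)$ and $\pi=\lambda(\sgn)$, with $\pi=\emptyset$ if $q$ is even. Since $\lambda(\theta)=\lambda(\theta^{-1})$ for all $\theta$, we have $\mu_i\equiv\nu_i+\pi_i\pmod2$. For odd $q$ we also have $\omega_i=\sgn^{\pi_i}$. Put $u=N+\sum_{\mu_i\text{ even}}\pi_i$, so that $\omega_\lambda=\sgn^u$ for odd $q$. In $T_1$, the element $-1$ is a nonsquare if $q\equiv1\pmod4$, and $-\delta$ is a nonsquare if $q\equiv3\pmod4$. So Corollary \ref{cor:FS}, with $\alpha=1$, gives $\FS(\wt\chi_\lambda)=(-1)^u$ for every $q$. Finally, modulo $2$,
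\[u\equiv e(\nu)+e(\pi)+\sum_{i\ne j}\nu_i\pi_j+\sum_i\nu_i\pi_i\equiv\binom{a_\nu}2+\binom{a_\pi}2+a_\nu a_\pi=\binom a2\equiv\lfloor a/2\rfloor.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $S\ne\emptyset$ be the set of finite primes at which the given algebra ramifies. It also ramifies at $\infty$ exactly when $|S|$ is odd. Put $c=\prod_{\ell\in S}(-\ell)$, and let $\beta$ be the primitive Dirichlet character of $\Q(\sqrt c)$, of conductor $m$. By Dirichlet's theorem, there is a prime $p\equiv1\pmod4$ modulo which every $\ell\in S$ is a nonresidue. Then $\beta(p)=\beta(-1)=(-1)^{|S|}$, so $\beta(-p)=1$. Take $q=p$, $\epsilon=-1$ and $H=G$.

Choose $\theta\in\wh T$ of order $m$. Let $Y$ be the multiset indexed by $j\in(\Z/m\Z)^\times$ whose $j$th member is $\theta^j$ if $\beta(j)=1$, and $\sgn\cdot\theta^j$ if $\beta(j)=-1$. Then $\sigma_kY$ is $Y$ if $\beta(k)=1$, and is $\sgn\cdot Y$ otherwise. In particular, $Y$ is a union of members of $\Theta$. Also $\sgn\cdot Y\ne Y$, because $\sgn\cdot\theta\notin Y$. Indeed, $\sgn\cdot\theta=\theta^j$ forces $m$ to be even and $j=1+m/2$, and then $\beta(j)=-1$ by primitivity.

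Let $Z=\{1,\sgn\}$ if $|S|$ is odd, and let $Z$ consist of the two elements of order $4$ in $\wh T$ if $|S|$ is even. Either set is stable under $\sgn$ and under all Galois automorphisms. Define $\lambda$ to have at each element of $\wh T$ a single part, equal to the multiplicity of that element in the multiset $Y+Y+Z$.

Then $n=2|Y|+2\equiv2\pmod4$ and $\mu=(n)$. Moreover, $r$ is odd and $\F_\lambda=\Q$, so we are in case (3) with $K=\Q$. The character $\omega_\lambda$ is a square in $\wh T_1$ times the product of the members of $Z$, so $\kappa_\lambda=(-1)^{|S|}$. As $\delta_2=-1$, we find $\vartheta_\lambda(k)=\beta(k)\kappa_\lambda^{(k-1)/2}$, and so $c_\lambda=|c|$. The class $(p,|c|)_\Q$ ramifies at the primes in $S$, at $p$ if $|S|$ is odd, and nowhere else. Hence $[\chi]=D_\Q((-1)^{|S|})\cdot(p,|c|)_\Q$ is the class of the given algebra.
\end{proof}

\begin{remark}
As a small example, take $H=SU_4(3)$ and $\theta\in\wh T$ of order $8$, and let $\lambda$ have the value $(1)$ at each of $1,\theta,\theta^2,\theta^5$. Then $r=1$, $\mu=(4)$ and $\omega_\lambda=1$, so $\chi$ is a character of $PSU_4(3)$, of degree $560$. We have $\sigma_5\lambda=\lambda$ and $\sigma_3\lambda=\theta^6\lambda$, which gives $K=\Q$ and $c_\lambda=-1$. Thus $[\chi]=(-3,-1)_\Q$, and $\chi$ has local index $2$ exactly at $3$ and $\infty$, although $\wt\chi_\lambda$ has Schur index $1$.
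\end{remark}

\end{document}
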